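\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\dist}{dist}

\title{\bf\Large Geodesic continued fractions over lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all lattices, in all dimensions, for which the nearest-integer algorithm always gives continued fraction expansions of shortest length. In dimension one they are exactly the lattices of Rosen continued fractions. In higher dimensions they include the Hurwitz quaternions and the integral octonions.
\end{abstract}

\section{Introduction}\label{s1}

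A classical theorem of Kronecker and Vahlen \cite{Va} says that no integer continued fraction expansion of a rational number is shorter than its nearest-integer expansion. Beardon, Hockman and Short \cite{BHS} interpreted this in terms of geodesic paths in the Farey graph. Short and Walker \cite[Theorem~1.1]{SW} extended it to Rosen continued fractions \cite{Ro}, whose coefficients lie in $\lambda_q\Z$, where $\lambda_q=2\cos(\pi/q)$ and $q\geq3$ is an integer. In the plane, Rolletschek \cite{Rol} proved the analogous theorem for the integers of every imaginary quadratic field other than $\mathbb{Q}(\sqrt{-11})$, where he found a counterexample; other commutative rings are treated in \cite{La,VK}. Geodesic complex continued fractions have since been studied geometrically by Hockman \cite{Ho} and by Nakada, Natsui and Thuswaldner \cite{NNT}. The latter authors prove that the nearest-integer algorithm is geodesic for $\mathbb{Q}(\sqrt{-d})$, $d=1,2,3$. In each of the real and complex results the coefficients form a lattice. Here we settle the question for all lattices at once.

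Let $\Lambda$ be a lattice of full rank in $\R^n$, and let
\[
\sigma(x)=-x/|x|^2,
\]
a M\"obius transformation of $\R^n\cup\{\infty\}$. For $b_1,\dots,b_m\in\Lambda$, the \emph{continued fraction} $[b_1,\dots,b_m]$ has \emph{value} $s_1\dotsb s_m(\infty)$, where $s_i(x)=b_i+\sigma(x)$, and it is an \emph{expansion} of that value. The empty continued fraction has value $\infty$. A finite continued fraction is \emph{geodesic} if its value has no shorter expansion, and an infinite one is \emph{geodesic} if all its truncations are. The values of the truncations are the \emph{convergents}.

Let $V$ be the \emph{Voronoi cell} of $\Lambda$, the set of points at least as close to $0$ as to any other point of $\Lambda$. The \emph{nearest-integer algorithm} applied to $y\in\R^n$ writes
\[
y=b_1+x_1,\qquad \sigma(x_k)=b_{k+1}+x_{k+1}\qquad (b_k\in\Lambda,\ x_k\in V),
\]
and stops if a \emph{remainder} $x_k$ is $0$. There is a choice to make whenever two lattice points are equally near. If $V$ contains a point $x$ with $|x|\geq1$, then $\sigma(x)\in V$, so the algorithm can return $[0,0,\dotsc]$, which is not geodesic. We therefore assume throughout that the \emph{covering radius} $\max_{x\in V}|x|$ is less than $1$.

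A \emph{Voronoi vector} is a non-zero $v\in\Lambda$ such that the bisector of $0$ and $v$ contains a facet of $V$. It is a \emph{root} if the reflection in $v^\perp$ preserves $\Lambda$; equivalently, if $2v\cdot w/|v|^2\in\Z$ for all $w\in\Lambda$. (For us, roots are always Voronoi vectors.) A lattice vector of length $\lambda_q$ has \emph{type} $q$, and it is \emph{odd} or \emph{even} according to the parity of $q$. We call $\Lambda$ a \emph{Hecke lattice} if every Voronoi vector has a type and every odd Voronoi vector is a root.

\begin{theorem}\label{main}
For a lattice $\Lambda$ in $\R^n$ of covering radius less than $1$, the following are equivalent.
\begin{enumerate}
\item[(i)] For each point of $\R^n$ with a finite expansion, some choices in the nearest-integer algorithm give an expansion of least possible length.
\item[(ii)] For each point of $\R^n$ and all choices, the nearest-integer algorithm gives a geodesic continued fraction, which is finite if the point has a finite expansion.
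\item[(iii)] $\Lambda$ is a Hecke lattice, and at least one of the following holds:
\begin{enumerate}
\item[(a)] every Voronoi vector is a root;
\item[(b)] every Voronoi vector is even;
\item[(c)] $\Lambda$ is generated by mutually orthogonal vectors $r_1,\dots,r_n$ together with $\frac12(r_1+\dots+r_n)$, and this last vector has length $\sqrt2$.
\end{enumerate}
\end{enumerate}
\end{theorem}

No integrality is assumed of $\Lambda$, and no discreteness of the group generated by $\sigma$ and $\Lambda$. When $n=1$ we recover the theorem of Short and Walker together with a converse: $\lambda\Z$ satisfies (ii) if and only if $\lambda=\lambda_q$ for some $q$. The integers of $\mathbb{Q}(\sqrt{-d})$ fall under (a) for $d=1,2,3$, under (c) for $d=7$, and under none of the three for $d=11$. In dimensions four and eight we obtain the following.

\begin{corollary}\label{orders}
Statement (ii) holds for the integral octonions, the Hurwitz quaternions, and the maximal order of the definite quaternion algebra of discriminant $3$. Statement (i) fails for the only other norm-Euclidean order in a definite rational quaternion algebra, which has discriminant $5$.
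\end{corollary}

In case (a) more is true. Let $u=s_1\dotsb s_m(\infty)\neq\infty$, and let $\delta(u)$ be the Euclidean diameter of the image under $s_1\dotsb s_m$ of the horoball $\{(x,t):t>1\}$ in upper half-space $\mathbb{H}^{n+1}$. For a Hecke lattice this depends only on $u$. Define
\[
\ell_y(u)=|y-u|^2/\delta(u),\qquad \ell_y(\infty)=1.
\]
If $u$ is the value of a Rosen continued fraction with numerator $a$ and denominator $c$, then $\ell_y(u)=|cy-a|^2$.

\begin{theorem}\label{best}
Let $\Lambda$ be a Hecke lattice that satisfies (a), and let $y\in\R^n$. The $k$th convergent given by the nearest-integer algorithm minimises $\ell_y$ among the values of all continued fractions with at most $k$ terms.
\end{theorem}

Sections~\ref{s2} to~\ref{s4} prove that (iii) implies (ii). We take the correspondence between continued fractions and paths from \cite{BHS,SW}, use Ford spheres as in \cite{NNT}, and borrow the device of folding from the theory of reflection groups. Clearly (ii) implies (i), and Sections~\ref{s5} to~\ref{s7} prove that (i) implies (iii). Section~\ref{s8} contains examples.

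\section{Farey graphs of Hecke lattices}\label{s2}

We use the following standard facts about lattices (see \cite{CS,CS6}). The Voronoi vectors are primitive and generate $\Lambda$. A non-zero $w\in\Lambda$ is a Voronoi vector if and only if $w\cdot c<|c|^2$ for all $c\in\Lambda\setminus\{0,w\}$. The Voronoi vectors are the edge vectors of the Delaunay tessellation. The two-dimensional faces of that tessellation are acute triangles or rectangles, with circumradius at most the covering radius.

In Sections~\ref{s2} to~\ref{s4}, $\Lambda$ is a Hecke lattice. We write $\varphi=\lambda_5$ for the golden ratio. A \emph{unit vector} is a lattice vector of length $1$.

\begin{lemma}\label{short}
\begin{enumerate}
\item[(1)] If $r$ is a root and $v\neq\pm r$ is a Voronoi vector, then $v\cdot r\in\{0,\pm|r|^2/2\}$. In particular, non-orthogonal roots have equal length.
\item[(2)] Every $w\in\Lambda$ with $0<|w|<2$ has a type. If $w$ is not a Voronoi vector, then it is even and $w\cdot f\geq1$ for some unit vector $f$.
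\item[(3)] If the squared lengths of three lattice vectors are each less than $4$ and have sum $8$, then they are $2$, $3$ and $3$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), the integer $2v\cdot r/|r|^2$ has modulus less than $2$.

For (2), if $w$ is not a Voronoi vector then $w=f+z$, where $f,z\in\Lambda$ are non-zero and $f\cdot z\geq0$. So shortest vectors are Voronoi vectors, and have length at least $1$. It follows that every non-zero vector shorter than $\sqrt2$ is a Voronoi vector, and hence a unit vector. As $|w|<2$, we may assume that $|f|=1$. Then $w\cdot f\geq1$, and $|w|^2-|z|^2=2w\cdot f-1$ is a positive integer. By induction on length, $|z|^2\in\{1,2,\varphi^2\}$. Therefore $|w|^2\in\{2,3,1+\varphi^2\}$, and $w$ has type $4$, $6$ or $10$.

For (3), the increasing sequence $\lambda_q^2$ begins, to three decimal places,
\[
1,\ 2,\ 2.618,\ 3,\ 3.247,\ 3.414,\ 3.532,\ 3.618,\ 3.683,\ 3.732,\ 3.771.
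\]
The two smallest of our three numbers must be $(1,3.247)$, $(1,3.414)$, $(2,2.618)$, $(2.618,2.618)$ or $(2,3)$. The third is then $3.753$, $3.586$, $3.382$, $2.764$ or $3$, and only the last of these is in the sequence.
\end{proof}

Let $E$ be the group of Euclidean isometries that preserve $\Lambda$, and let $G$ be the group generated by $E$ and $\sigma$. It contains the inversion $\iota_b$ in the unit sphere centred at any $b\in\Lambda$. The \emph{Farey graph} $\mathcal F$ has vertices $g(\infty)$ and edges $\{g(0),g(\infty)\}$, for $g\in G$. Let $H=\{(x,t):t>1\}$.

\begin{lemma}\label{packing}
If $g\in G\setminus E$, then $g(H)\cap H=\varnothing$. If every Voronoi vector is even, then $\mathcal F$ is bipartite.
\end{lemma}
\begin{proof}
Let $P$ be the group generated by the reflections in $E$, let $C$ be a closed chamber of $P$, and let
\[
\Pi=\{(x,t)\in\mathbb{H}^{n+1}: x\in C,\ |x-b|^2+t^2\geq1\text{ for all }b\in\Lambda\}.
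\]
The sides of $\Pi$ lie above the walls of $C$, or on the unit hemispheres centred at the points $b$ of $\Lambda\cap C$. The side belonging to $b$ lies above $(b+V)\cap C$.

Adjacent vertical sides meet at a submultiple of $\pi$. Suppose that the side of $b$ is adjacent to a vertical side with reflection $\rho$. Either $\rho(b)=b$ and the angle is $\pi/2$, or $\rho(b)-b$ is a Voronoi vector, of type $q$ say, and the angle is $\pi/q$. If the sides of $b$ and $b'$ are adjacent, then $b'-b$ is a Voronoi vector. It is not a root, since its bisector separates two points of $C$. So its type $q$ is even, and the angle is $2\pi/q$.

Thus all dihedral angles are submultiples of $\pi$. By Poincar\'e's theorem for reflection groups \cite[Chapter~5]{VS}, $\Pi$ is a fundamental domain for the group $W$ generated by the reflections in its sides, and $W$ has the Coxeter presentation given by these angles. As $W$ is generated by $P$ and all the maps $\iota_b$, it is normalised by $E$, and $G=WE$. The first assertion follows because $H\subset\bigcup_{p\in P}p(\Pi)$.

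If all Voronoi vectors are even, then the presentation gives a homomorphism $W\to\{\pm1\}$ that is trivial on $P$ and sends each $\iota_b$ to $-1$. The stabiliser of $\infty$ in $W$ is $P$, so this homomorphism colours the vertices, and the ends of each edge have different colours.
\end{proof}

It follows that $E$ is the stabiliser of $\infty$ in $G$, and that the neighbours of $\infty$ are the points of $\Lambda$. Hence the neighbours of $s_1\dotsb s_k(\infty)$ are the points $s_1\dotsb s_k(b)$, $b\in\Lambda$, and paths from $\infty$ are exactly the sequences of convergents of continued fractions. We write $d$ for the graph metric. Each vertex $g(\infty)$ carries the horoball $g(H)$. These horoballs are disjoint, and those of adjacent vertices are tangent.

For horoballs of diameters $\delta$ and $\delta'$ based at $a$ and $a'$, let $L=|a-a'|^2/(\delta\delta')$. This is the exponential of the signed hyperbolic distance between them, so it is M\"obius invariant and extends to horoballs based at $\infty$. For vertices $u$ and $w$ we write it $L(u,w)$. Then $L(u,w)\geq1$ when $u\neq w$, with equality when they are adjacent. Also, $\ell_y(u)$ is the value of $L$ for the horoball of $u$ and the horoball of diameter $1$ at $y$.

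A \emph{reflection} is an inversion in a sphere or hyperplane, called its \emph{mirror}. A \emph{half-space} is the closure in $\R^n\cup\{\infty\}$ of one side of the mirror of a reflection $\rho\in G$. By conjugating $\rho$ to a Euclidean reflection, we see that
\begin{equation}\label{reflect}
L(A,A')<L(\rho(A),A')
\end{equation}
for horoballs $A$ and $A'$ based strictly on the same side of the mirror. Equality holds instead if either base point is on the mirror. The \emph{fold} onto a half-space $M$ is the map that fixes $M$ and applies $\rho$ outside $M$.

\begin{lemma}\label{fold}
Adjacent vertices strictly on opposite sides of the mirror of $\rho$ are interchanged by $\rho$. Consequently, if $u$ and $w$ are vertices in $M$, then $d(u,w)\leq d(\rho(u),w)$.
\end{lemma}
\begin{proof}
For such adjacent vertices $a$ and $a'$, \eqref{reflect} gives $L(\rho(a),a')<1$, so $\rho(a)=a'$. Therefore the fold sends each edge to an edge or a vertex. Now fold a shortest path from $\rho(u)$ to $w$.
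\end{proof}

\section{The nearest-integer algorithm}\label{s3}

We have $\ell_y(b)=|y-b|^2$ for $b\in\Lambda$, and $\ell_y(u)=|y|^2\ell_{\sigma(y)}(\sigma(u))$. Hence the paths $\langle\infty,v_1,v_2,\dotsc\rangle$ produced by the algorithm are those in which each vertex minimises $\ell_y$ among the neighbours of its predecessor. We call these paths, and their initial segments, \emph{runs} for $y$. Along a run,
\[
|y-v_k|^2\leq\ell_y(v_k)=|x_1|^2\dotsb|x_k|^2.
\]
So $\ell_y$ decreases strictly, infinite runs converge to $y$, and the vertices are dense in $\R^n$.

Let $V^*$ be the intersection of the closed unit ball with all half-spaces that contain $V\cup\{\infty\}$. It contains $V$.

\begin{lemma}\label{reduce}
Statement (ii) holds provided that
\begin{equation}\label{star}
d(0,u)=d(\infty,u)-1\quad\text{for every vertex $u$ in $V^*$}.
\end{equation}
\end{lemma}
\begin{proof}
If $y$ is a vertex, then \eqref{star} shows that each step of a run reduces the distance to $y$ by $1$, so the algorithm terminates.

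Now let $y$ be arbitrary, and let $M$ be a half-space that contains $y$, with reflection $\rho$. If $y$ is not on the mirror, then a run cannot step from $v_i\in M$ to $v_{i+1}\notin M$. Indeed, by Lemma~\ref{fold}, $\rho(v_{i+1})$ would be equal or adjacent to $v_i$, and by \eqref{reflect} it would have a smaller value of $\ell_y$ than $v_{i+1}$. If $y$ is on the mirror, then $\ell_y\circ\rho=\ell_y$. In that case no edge of a run is reversed by $\rho$, so if $\infty\in M$ then the fold of a run is a run.

Suppose that some run is not geodesic, and let $k$ be the least length of such a run, over all $y$. After a translation its first step is to $0$, so $y\in V$. Among the finitely many non-geodesic runs $\langle\infty,0,\dots,u\rangle$ of length $k$ for this $y$, choose one that minimises $L(u,0)+L(u,\infty)$. By the previous paragraph, $|u|\leq1$. Suppose that $u$ lies outside a half-space $M\supset V\cup\{\infty\}$. Then $y$ is on the mirror, and folding gives a run of length $k$ that ends at $\rho(u)$. This run is not geodesic, by Lemma~\ref{fold}. As $0$ is in the interior of $M$, \eqref{reflect} contradicts our choice of $u$.

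Hence $u\in V^*$. The minimality of $k$ gives $d(0,u)=k-1$, so $d(\infty,u)=k$ by \eqref{star}, which is a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{main}: part I}\label{s4}

Here we verify \eqref{star} in each of the cases (a), (b) and (c). Only the last needs preparation.

In case (c), choose coordinates $\xi_1,\dots,\xi_n$ along $r_1,\dots,r_n$, and let $\mu_i=|r_i|$. By Lemma~\ref{short}, each $\mu_i$ is some $\lambda_q$ or is at least $2$. Let $v=\frac12\sum r_i$, and let $D$ be the box given by $|\xi_i|\leq\mu_i/2$ for all $i$. The lattice points in $D$ are $0$ and the corners, and the reflections in the faces of $D$ belong to $E$. Let $Z$ be the group generated by $\iota_v$ and the reflections $\rho_i$ in the coordinate hyperplanes. It contains $\iota_b$ for every corner $b$, and it preserves the unit ball because $|v|^2=2$.

We need one fact about Coxeter groups. Let a Coxeter group act by reflections in a basis of simple roots, with $B(\alpha,\alpha)=2$, and with $-B(\alpha,\beta)$ equal to $0$, to some $\lambda_q$, or to a number at least $2$ whenever $\alpha\neq\beta$. If $w_1\dotsb w_m$ is a reduced word and $\alpha$ is the simple root of $w_m$, then \emph{each coefficient of $w_1\dotsb w_{m-1}(\alpha)$ is $0$ or at least $1$} (see Brink \cite{Br}). Indeed, the usual proof of positivity \cite[Section~5.4]{Hu} writes this vector as a combination of two such vectors for shorter words. The coefficients have the form $\sin(k\pi/q)/\sin(\pi/q)$ with $0\leq k\leq q$, or $k$, or $\sinh k\theta/\sinh\theta$, and each of these is $0$ or at least~$1$.

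\begin{lemma}\label{box}
In case (c), if $u\in V^*$ then the orbit $Z(u)$ lies in $D$.
\end{lemma}
\begin{proof}
Fix $j$. It suffices to show that every image under $Z$ of the half-space $\xi_j\leq\mu_j/2$ contains $V\cup\{\infty\}$.

Consider functions $f(x)=p|x|^2-2c\cdot x+s$, with the bilinear form $B(f,f')=2c\cdot c'-ps'-p's$. Let
\[
a=|x-v|^2-1,\qquad l_i=2\xi_i,\qquad f_0=\mu_j-2\xi_j.
\]
Each of these satisfies $B(f,f)=2$, the $l_i$ are mutually orthogonal, and
\[
B(a,l_i)=-\mu_i,\qquad B(f_0,a)=0,\qquad B(f_0,l_j)=-2,\qquad B(f_0,l_i)=0\quad(i\neq j).
\]
The generators of $Z$ act on functions by reflections in $a$ and $l_i$:
\[
|x-v|^2f\circ\iota_v=f-B(f,a)a,\qquad f\circ\rho_i=f-B(f,l_i)l_i.
\]
Let $w_m\dotsb w_1$ be a shortest word for an element of $Z$, and let $\alpha_k\in\{a,l_1,\dots,l_n\}$ correspond to $w_k$. The image of our half-space is given by $f_m\geq0$, where $f_k=w_k(f_{k-1})=f_{k-1}+\theta_k\alpha_k$ and
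\[
\theta_k=-B(f_0,w_1\dotsb w_{k-1}(\alpha_k)).
\]
This number is twice the coefficient of $l_j$ in $w_1\dotsb w_{k-1}(\alpha_k)$, so it is $0$ or at least $2$. The coefficients of $f_m$ therefore satisfy $p\geq0$, $s=p+\mu_j$ and $|c|^2-ps=1$. In particular, the image contains $\infty$.

We prove that $f_m\geq0$ on $V$ by induction on $m$. This is clear if $m=0$, if $\theta_m=0$, or if $w_m$ is some $\rho_i$. Otherwise $p>0$, and $f_m$ is negative only in the ball with centre $c/p$ and radius $1/p$. From $B(f_m,a)=\theta_m$ we obtain $c\cdot v=p+(\theta_m+\mu_j)/2\geq p+3/2$. So each point $x$ of that ball satisfies
\[
x\cdot v\geq1+(3/2-\sqrt2)/p>1,
\]
and lies outside $V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}: (iii) implies (ii)]
Let $u$ be a vertex in $V^*$. Among the points $b\in\Lambda$ with $d(b,u)=d(\infty,u)-1$, choose one with $|b|$ least.

In case (a), the facets of $V$ lie in mirrors of reflections in $E$, so $V^*=V$. If $b$ were beyond one of these mirrors, then its reflection would be shorter than $b$ and, by Lemma~\ref{fold}, no further from $u$. Hence $b\in V$, so $b=0$.

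In case (b), Lemma~\ref{fold} applied to $\iota_0$ gives $d(0,u)\leq d(\infty,u)$. The inequality is strict because $\mathcal F$ is bipartite.

In case (c), we use induction on $d(\infty,u)$ to prove that $d(0,u)=d(\infty,u)-1$ for every vertex $u$ with $Z(u)\subset D$. This is enough, by Lemma~\ref{box}. Reflecting in the faces of $D$, we see as in case (a) that $b\in D$. If $b\neq0$, then $b$ is a corner. The vertex $u'=\iota_b(u)$ has the same orbit as $u$, and $d(\infty,u')=d(b,u)=d(\infty,u)-1$. By induction,
\[
d(\iota_b(0),u)=d(0,u')=d(\infty,u)-2.
\]
But $\iota_b(0)=b/2=[0,-b]$ is adjacent to $0$, so $d(0,u)=d(\infty,u)-1$.

In all cases Lemma~\ref{reduce} now gives (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{best}]
We use induction on $k$, the case $k=0$ being trivial. We may assume that $b_1=0$ and $y\neq0$. Let $u$ be a vertex with $1\leq d(\infty,u)\leq k$. If $u$ is beyond the hyperplane of a facet of $V$, then reflecting it in that hyperplane preserves $d(\infty,u)$, reduces $|u|$, and does not increase $\ell_y(u)$. After finitely many such reflections $u\in V$, so $d(\infty,\sigma(u))=d(0,u)\leq k-1$ by \eqref{star}. The inductive hypothesis for $\sigma(y)$ gives
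\[
\ell_y(u)=|y|^2\ell_{\sigma(y)}(\sigma(u))\geq|y|^2\ell_{\sigma(y)}(\sigma(v_k))=\ell_y(v_k).\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{main}: part II}\label{s5}

From here to the end of Section~\ref{s7}, $\Lambda$ is a lattice that satisfies (i). Our first task is to show that it is a Hecke lattice.

Let $d(y)$ be the least length of an expansion of $y$, which is infinite if there is no finite expansion. It is invariant under $x\mapsto b\pm x$, for $b\in\Lambda$, and $d(\sigma(x))\leq d(x)+1$. If $x$ is in the interior of $V$, then the algorithm must begin with $0$. Therefore (i) gives
\begin{equation}\label{step}
d(x)=d(\sigma(x))+1\quad\text{for all $x\neq0$ in the interior of $V$}.
\end{equation}

If $f$ is a M\"obius transformation with $y=f(\infty)\neq\infty$, let $\delta(f)$ be the diameter of $f(H)$. Then $x\mapsto\sigma(f(x)-y)$ is a similarity of ratio $1/\delta(f)$, and $\delta(\sigma f)=\delta(f)/|y|^2$ when $y\neq0$.

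\begin{lemma}\label{size}
Suppose that $y=f(\infty)\in\R^n\setminus\Lambda$, and that $d(f(b))\leq3$ for all but finitely many $b\in\Lambda$. Then $\delta(f)\leq\dist(y,\Lambda)^2<1$.
\end{lemma}
\begin{proof}
Translate so that $y\in V$. There is an open cone $K$ such that, for large $x\in K$, the direction of $f(x)-y$ is close to that of $-y$, and so $f(x)$ is in the interior of $V$. By \eqref{step}, $d(\sigma f(b))\leq2$ for all large $b\in K\cap\Lambda$. These points $\sigma f(b)$ accumulate at $\sigma(y)$.

The points $[b_1,b_2]$ accumulate in $\R^n$ only at lattice points, and those close enough to a given lattice point have that point as $b_1$, unless they equal it. Hence $\sigma(y)\in\Lambda$, and the similarity $x\mapsto\sigma(\sigma f(x)-\sigma(y))$ maps all large points of $K\cap\Lambda$ into $\Lambda$. Every lattice vector is a difference of two such points. So the linear part of the similarity maps $\Lambda$ into itself, and its ratio $|y|^2/\delta(f)$ is at least $1$.
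\end{proof}

\begin{theorem}\label{hecke}
$\Lambda$ is a Hecke lattice.
\end{theorem}
\begin{proof}
Let $v$ be a Voronoi vector. Since $v/2\in V$, we can write $|v|=\lambda=2\cos\theta$, where $\theta=\pi/Q$ and $Q>2$ is real. Suppose that $Q$ is not an even integer. We must show that it is an odd integer and that $v$ is a root.

Identify $\R v$ with $\R$, so that $v=\lambda$. Let $T(x)=v+\sigma(x)$ and $R(x)=v-x$, and define
\[
z(t)=\frac{\sin(t-1)\theta}{\sin t\theta},\qquad \Delta(t)=\frac{\sin^2\theta}{\sin^2t\theta}=1-\lambda z(t)+z(t)^2\qquad(0<t<Q).
\]
The function $z$ is increasing, with $z(1)=0$ and $z(Q/2)=\lambda/2$. Let $H_t$ be the horoball of diameter $\Delta(t)$ at $z(t)$. Direct calculation gives
\[
T^{-1}(H)=H_1,\qquad T(H_t)=H_{t-1}\quad(t>1),\qquad R(H_t)=H_{Q-t}.
\]
Let $k$ be the least integer greater than $Q/2$; then $k<Q$. Write $Q-k=j+t_0$, where $j\geq0$ is an integer and $0<t_0\leq1$. As $Q>2k-2$, we have $j\geq k-2$.

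Let $f=T^jRT^{-k}$. Then $f(H)=H_{t_0}$, so $y=f(\infty)=z(t_0)\leq0$ and $\delta(f)=1-\lambda y+y^2\geq1$. When we evaluate $f(\infty)$, the $j$ factors $T$ are applied at points of $(0,\lambda/2)$, which are interior to $V$. So \eqref{step} gives
\[
d(f(x))\leq d(x)+k-j\leq d(x)+2\quad\text{for all large $x$}.
\]
By Lemma~\ref{size}, $y\in\Lambda$. Let $h(x)=\sigma(f(x)-y)$, a similarity of ratio $1/\delta(f)$ that preserves $\R v$. By \eqref{step} again, $d(h(x))\leq d(x)+1$ for large $x$. Applying Lemma~\ref{size} to $x\mapsto h(b+\sigma(x))$, we see that each large $b\in\Lambda$ satisfies
\begin{equation}\label{alt}
h(b)\in\Lambda\qquad\text{or}\qquad 1/\delta(f)\leq\dist(h(b),\Lambda)^2<1.
\end{equation}

Suppose that $y\neq0$. Then $y\leq-\lambda$, so $\delta(f)\geq1+2\lambda^2$. The arithmetic progression $h(\Z v)$ has difference $\lambda/\delta(f)<\lambda$, so it has arbitrarily large terms that are not in $\Lambda$ but lie within $\lambda/\delta(f)$ of it. Now \eqref{alt} gives $\delta(f)\leq\lambda^2$, a contradiction.

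Therefore $t_0=1$, and $Q=k+j+1$ is an odd integer. Also $\delta(f)=1$, so $h$ is an isometry, and by \eqref{alt} its linear part preserves $\Lambda$. The map $h$ is composed of translations along $\R v$, one factor $R$, and $Q$ factors $\sigma$. Both $R$ and $\sigma$ reverse the direction of the component orthogonal to $v$, but only $R$ reverses the orientation of $\R v$. So the linear part of $h$ is the reflection in $v^\perp$.
\end{proof}

\section{Seven sublattices}\label{s6}

We can now use Sections~\ref{s2} and~\ref{s3}. In this section we exclude seven configurations of Voronoi vectors. Each contains an odd vector $e$ and an even Voronoi vector $v$ with $e\cdot v=|e|^2/2$. The last three also contain a unit vector $f$ with $f\cdot v=0$. The vector $u=v-e$ is the reflection of $v$ in $e^\perp$, so it too is a Voronoi vector. To each configuration we attach a continued fraction.
\[
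\begin{array}{ccccl}
\text{case}&\text{type of }e&\text{type of }v&e\cdot f&\text{continued fraction}\\ \hline
1&3&6&&[0,v,v,u]\\
2&3&8&&[0,v,v,v,u]\\
3&3&10&&[0,v,v,v,v,u]\\
4&5&6&&[0,v,v,u,u,v,v]\\
5&3&4&1/2&[0,v+f,v+f,u]\\
6&3&4&0&[0,v+f,v+f,u]\\
7&5&4&0&[0,v+f,e+f,e,v]
\end{array}
\]
Let $\Lambda'$ be the lattice generated by the configuration, and let $V'$ be its Voronoi cell in its own span. In case~1, $\Lambda'$ is the ring of integers of $\mathbb{Q}(\sqrt{-11})$, the exceptional ring of \cite{Rol}.

A chord of length $\lambda_q$ subtends an angle $\pi-2\pi/q$ at the centre of a unit circle. So an acute triangle whose sides have types $q_1$, $q_2$ and $q_3$ has circumradius less than $1$ if and only if
\begin{equation}\label{triangle}
1/q_1+1/q_2+1/q_3>1/2.
\end{equation}

In cases 1 to 4, the Voronoi vectors of $\Lambda'$ are $\pm e,\pm v,\pm u$, and its Delaunay cells are congruent to the triangle $0,e,v$, which satisfies \eqref{triangle}. In cases 6 and 7 we must add $\pm f$. The cells are then right prisms over that triangle, with squared circumradius $4/(8-|e|^2)+1/4<1$. In case~5 we must add $\pm f$, $\pm(e-f)$ and $\pm(u+f)$, as one sees from the obtuse superbase $f,e-f,u,-v$ (see \cite{CS6}). The cells are then congruent to the tetrahedron $0,e,e-f,v$ or to the triangular antiprism $0,e,f,v,u+f,v+f$, with squared circumradii $3/5$ and $3/4$.

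Each vector just listed is odd or is the image of $v$ under a symmetry of $\Lambda$. So all edges of these cells are Voronoi vectors of $\Lambda$.

\begin{lemma}\label{inherit}
In cases 1 to 5, $V'\subset V$. The same is true in cases 6 and 7, provided that case 5 does not occur in $\Lambda$.
\end{lemma}
\begin{proof}
Let $x$ lie in the span of $\Lambda'$ and let $c\in\Lambda\setminus\Lambda'$. We show that $|x-c|\geq\dist(x,\Lambda')$. Write $x=\sum t_ic_i$ as a convex combination of the vertices of a Delaunay cell of $\Lambda'$. The number $S=\sum t_i|x-c_i|^2$ is at most the squared circumradius, so $\dist(x,\Lambda')^2\leq S<1$. If $|c-c_i|^2\geq2$ for all $i$, then
\[
|x-c|^2=\sum t_i|c-c_i|^2-S>1.
\]
Otherwise, after a translation, $0$ is a vertex of the cell and $c$ is a unit vector. If $c\cdot c_i\leq1/2$ for all $i$, then $|x-c|\geq|x|$. By Lemma~\ref{short}(1), this inequality can fail only when $c_i$ is a diagonal of the cell.

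In a prism, failure implies that $c\cdot f\neq0$ and that one of $c\cdot v$ and $c\cdot u$ is non-zero. Then $\pm c$, one of $v$ and $u$, and $\pm f$ form the configuration of case~5.

The symmetries of the antiprism are transitive on its vertices, so we may label it as above. The only diagonal from $0$ is $v+f=e+(u+f)$, and failure implies that $c\cdot v=c\cdot f=c\cdot e=1/2$. The projection of $c$ to the span of $\Lambda'$ is then $(v+2f+e)/5$. Hence
\[
5|x-c|^2=2|x|^2+|x-e|^2+|x-f|^2+|x-v-f|^2\geq5\dist(x,\Lambda')^2.\qedhere
\]
\end{proof}

\begin{lemma}\label{long}
None of the seven continued fractions is geodesic.
\end{lemma}
\begin{proof}
Write $v^{[m]}$ for $m$ consecutive terms $v$. If $v$ has type $2m$, then $[0,v^{[m]}]=[(-v)^{[m-1]}]$, since both equal $-z(m+1)$ in the notation of Theorem~\ref{hecke}. So this vertex is within distance $m-1$ of $\infty$. Also,
\[
[u]=[v,e]\ \text{ if $e$ has type 3},\qquad [u,-e]=[v,e,e]\ \text{ if $e$ has type 5}.
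\]

In cases 1 to 3, the continued fraction has $m+1$ terms. Its value is $[0,v^{[m]},e]$, which is within distance $m$ of $\infty$.

In case 4, $[u,v,v]=u-v/2=[-e,-v,-v]$. So the value is within distance $2$ of $[0,v,v,u,-e]=[0,v,v,v,e,e]$, and hence within distance $6$ of $\infty$.

In cases 5 and 6, the value is adjacent to $[0,v+f,v+f,v]=-(2v+f)/3=[-v,f-v]$, so it is within distance $3$ of $\infty$.

In case 7, evaluating with $\varphi^2=\varphi+1$ gives
\[
[0,v+f,e+f,e,v]=\frac{\varphi e-(2\varphi+3)v-(\varphi+2)f}{3\varphi+5}=[-v,f-v,f-u,e].\qedhere
\]
\end{proof}

\begin{theorem}\label{seven}
None of the seven configurations occurs in $\Lambda$.
\end{theorem}
\begin{proof}
Suppose that one occurs, and choose case 5 if possible. Take coordinates in which $e=(|e|,0,0)$ and $v=(|e|/2,\sqrt{|v|^2-|e|^2/4},0)$. Let $f=(1/2,-1/\sqrt{28},\sqrt{5/7})$ in case 5 and $f=(0,0,1)$ in cases 6 and 7, and omit the third coordinate in the other cases.

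Let $[b_1,\dots,b_m]$ be the continued fraction of the configuration. The first entry in each row below is an exact point $x_m$. It is followed by the points $x_{m-1},\dots,x_1$ defined by $x_k=\sigma(b_{k+1}+x_{k+1})$, rounded to three decimal places.
\[
\begin{array}{cl}
1&(-.4,-.6),\ (.466,-.548),\ (-.446,-.512),\ (-.041,-.871)\\[2pt]
2&(-.4,-.7),\ (.456,-.547),\ (-.393,-.507),\ (-.066,-.781),\ (-.366,-.842)\\[2pt]
3&(-.4,-.7),\ (.429,-.541),\ (-.366,-.510),\ (-.076,-.747),\\
&\quad(-.311,-.798),\ (-.170,-.933)\\[2pt]
4&(.7,.55),\ (-.228,-.315),\ (-.320,-.669),\ (.560,-.427),\\
&\quad(.195,-.862),\ (-.689,-.460),\ (-.103,-.922)\\[2pt]
5&(-.4,-.3,-.35),\ (.455,-.517,.177),\ (-.411,-.174,-.289),\ (-.373,-.608,-.353)\\[2pt]
6&(-.4,-.3,0),\ (.485,-.551,0),\ (-.384,-.301,-.390),\ (-.081,-.714,-.427)\\[2pt]
7&(-.5,.2,.4),\ (-.147,-.646,-.190),\ (-.562,.247,.073),\\
&\quad(-.454,-.106,-.461),\ (-.233,-.690,-.353)
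\end{array}
\]
Each listed point $x$ satisfies $|x\cdot r|<|r|^2/2-0.004$ for all Voronoi vectors $r$ of $\Lambda'$, whereas rounding alters $x\cdot r$ by less than $0.002$. So the points $x_k$ lie in $(1-\varepsilon)V'$ for some $\varepsilon>0$. By Lemma~\ref{inherit}, they are interior to $V$.

Choose a vertex $y$ close to $x_1$. The algorithm applied to $y$ begins with $b_1,\dots,b_m$, and its first $m$ remainders are non-zero and interior to $V$. Let $v_m=[b_1,\dots,b_m]$. Applying \eqref{step} $m$ times gives $d(\infty,y)=m+d(v_m,y)$. Thus $d(\infty,v_m)\geq m$, contrary to Lemma~\ref{long}.
\end{proof}

\section{Proof of Theorem~\ref{main}: part III}\label{s7}

What remains is Euclidean geometry.

\begin{lemma}\label{orth}
If $e$ is odd and $w$ is a Voronoi vector orthogonal to $e$, then $|e|^2+|w|^2<4$. Thus one of the two is a unit vector, and the other has type $3$, $4$ or $5$.
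\end{lemma}
\begin{proof}
Let $\lambda=|e|$, and suppose that $\lambda^2+|w|^2\geq4$. Consider the points $x=w/2+te$. When $t=0$ the only nearest lattice points are $0$ and $w$, and when $t=1/2$ we have $x\notin V$. So there is a first $t\in(0,1/2)$ at which another lattice point $c$ is equally near, and $c\cdot e>0$. As $e$ is a root, $c\cdot e=\lambda^2/2$, for otherwise $c-e$ would be nearer still.

The lattice vector $w'=2c-w-e$ is orthogonal to $e$, and
\[
\tfrac14|w|^2+t^2\lambda^2=\tfrac14|w'|^2+(\tfrac12-t)^2\lambda^2<1.
\]
Hence $|w'|<2$ and $|w|^2+|w'|^2+\lambda^2/2<8$. It follows that
\begin{equation}\label{sum}
|c|^2+|c-w|^2=\tfrac12(\lambda^2+|w|^2+|w'|^2)<5,
\end{equation}
so both $c$ and $c-w$ have types.

If $c$ is odd, then Lemma~\ref{short} gives $|c|=\lambda$ and $c\cdot w\leq\lambda^2/2$. Then $|c-w|\geq|w|$, and \eqref{sum} gives $|w'|^2\geq\lambda^2+|w|^2\geq4$, which is false. In the same way $c-w$ is not odd. So both are even, and by \eqref{sum} both have squared length $2$. Now $\lambda^2+|w|^2+|w'|^2=8$, contrary to Lemma~\ref{short}(3).
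\end{proof}

\begin{lemma}\label{four}
If $\Lambda$ contains an odd vector $e$, then every even Voronoi vector has type $4$.
\end{lemma}
\begin{proof}
Suppose that $v$ is a Voronoi vector of even type at least $6$. Then $n\geq2$, and $v\cdot e\neq0$ by Lemma~\ref{orth}. Consider a two-dimensional Delaunay face that has the segment from $0$ to $v$ as an edge. It is not a rectangle, since the diagonal would have length at least $2$. So it is an acute triangle $0,v,c$.

If this triangle had an odd side, then its other two sides would be equal, by Lemma~\ref{short}(1). By \eqref{triangle} we would be in one of cases 1 to 4, which Theorem~\ref{seven} forbids. So all three sides are even. Taken in cyclic order, their inner products with $e$ lie in $\{0,\pm|e|^2/2\}$ and have sum $0$. One side is therefore orthogonal to $e$. By Lemma~\ref{orth}, this side has type $4$ and $e$ is a unit vector. As cases 1 to 3 do not occur, $v$ has type at least $12$. By \eqref{triangle}, the third side also has type $4$. Thus $|c|^2=|c-v|^2=2$ for every such face.

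If $n=2$, then the sides of this triangle give all the Voronoi vectors, and none is odd, which is a contradiction. If $n\geq3$, then there are at least three such faces, so two of them have vertices $c$ and $c'$ with $c'\neq c$ and $c'\neq v-c$. The parallelogram law for $c-v/2$ and $c'-v/2$ gives
\[
|v|^2+|c-c'|^2+|c+c'-v|^2=8.
\]
Each term is at least $1$ and the first lies strictly between $3$ and $4$. This contradicts Lemma~\ref{short}(3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}: (i) implies (iii)]
By Theorem~\ref{hecke}, $\Lambda$ is a Hecke lattice. Suppose that (a) and (b) both fail, and let $v$ be any Voronoi vector that is not a root. By Lemma~\ref{four}, $|v|^2=2$. We show in three steps that $v$ is orthogonal to no root.

First, $v\cdot e\neq0$ for some odd vector $e$. Suppose otherwise, and let $w\neq v$ be a Voronoi vector with $w\cdot v>0$. Then $w$ is even, so $|w|^2=2$ and $|w-v|<2$. For each unit vector $f$ we have $(w-v)\cdot f\leq1/2$, so $w-v$ is a Voronoi vector, by Lemma~\ref{short}(2). It is not orthogonal to $v$, so it is even. Hence $|w-v|^2=2$ and $w\cdot v=1$. Thus $v$ has an integer inner product with every Voronoi vector, and so it is a root, contrary to its choice.

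Second, $v$ is orthogonal to no odd vector $f$. Otherwise $f$ is a unit vector, by Lemma~\ref{orth}. If $e\cdot f\neq0$, then $e$ is a unit vector, and after changing signs we have case 5. If $e\cdot f=0$, then Lemma~\ref{orth} gives case 6 or case 7. All three are forbidden by Theorem~\ref{seven}.

Third, $v$ is orthogonal to no even root $r$. Otherwise $|v+r|=2$. Some lattice point $c$ is at distance less than $1$ from $(v+r)/2$, so $|c|^2+|v+r-c|^2<4$. Both $c$ and $v+r-c$ are non-zero, so one of them is a unit vector $f$, and the inequality says that $f\cdot(v+r)>1$. This contradicts Lemma~\ref{short}(1).

Next, any two roots $r$ and $r'\neq\pm r$ are orthogonal. For if $r\cdot r'>0$, then $r$, $r'$ and $r-r'$ are roots of equal length, and by Lemma~\ref{short}(1) one of them is orthogonal to $v$. So the roots are $\pm r_1,\dots,\pm r_k$, where $k\geq1$ and the $r_i$ are mutually orthogonal. We can choose their signs so that $v=\frac12\sum r_i+z$, where $z$ is orthogonal to every $r_i$.

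After reflections in the hyperplanes $r_i^\perp$, any other Voronoi vector that is not a root has the form $\frac12\sum r_i+z'$, where $z'$ is orthogonal to every $r_i$ and $|z'|=|z|$. The vectors $z\pm z'$ belong to $\Lambda$, and their squared lengths have sum $4|z|^2<8$. So one of them is shorter than $2$. If it were non-zero, then by Lemma~\ref{short}(2) it would be a Voronoi vector orthogonal to every root, and there is no such vector. Hence $z'=\pm z$.

Therefore $\Lambda$ is generated by $r_1,\dots,r_k$ and $v$. If $z=0$ then $k=n$; otherwise $k=n-1$ and we define $r_n=2z$. Either way, (c) holds.
\end{proof}

\section{Orders and other examples}\label{s8}

The Voronoi vectors of the lattices $A_m$, $D_m$ and $E_m$ are their minimal vectors \cite[Chapter~21]{CS}. Together with Lemma~\ref{short}(1), this shows that the lattices in case (a) are the orthogonal sums of such lattices, each scaled to have some minimal length $\lambda_q$, for which the squared covering radii have sum less than $1$.

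Case (b) includes the plane lattices whose Delaunay triangles have sides of types $(4,6,6)$, $(4,6,8)$ or $(4,6,10)$. The last two have no reflection symmetry.

For case (c), take numbers $|r_i|^2$ with sum $8$, each equal to some $\lambda_q^2$ or greater than $4$, such that no subcollection has sum $4$. Every point is equivalent under $E$ to a point $x$ of the box with diagonal from $0$ to $v=\frac12\sum r_i$. There $|x|^2+|x-v|^2\leq2$, with equality only at the corners, so the covering radius is less than $1$. The Voronoi vectors are the vectors $\frac12\sum\pm r_i$ and those $\pm r_i$ that are shorter than $2$, so we have a Hecke lattice. Examples are
\[
(\lambda_q^2,8-\lambda_q^2),\qquad(1,1,6),\qquad(1,2,5),\qquad(1,\varphi^2,7-\varphi^2),\qquad(1,1,1,5).
\]
The first is an infinite family of plane lattices, and $q=3$ gives the integers of $\mathbb{Q}(\sqrt{-7})$.

In the complex numbers, quaternions and octonions, $x^{-1}=-\overline{\sigma(x)}$. The map $x\mapsto-\bar x$ preserves every order and commutes with $\sigma$. Applying it to alternate coefficients converts our continued fractions into the usual ones, and it respects values, lengths and the nearest-integer algorithm. So Corollary~\ref{orders} holds in either convention.

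\begin{proof}[Proof of Corollary~\ref{orders}]
Scaled to minimal length $1$, the lattices $E_8$, $D_4$ and $A_2\perp A_2$ are the first three orders named. Their squared covering radii are $1/2$, $1/2$ and $2/3$, so they satisfy (a).

By \cite{Fi}, the only other norm-Euclidean order in a definite rational quaternion algebra is, up to isomorphism, the maximal order of discriminant $5$. It has six units, which form a regular hexagon, so it satisfies neither (b) nor (c). If it satisfied (a), then $A_2$ would be an orthogonal summand, and the determinant of the integral form $2x\cdot y$ would be divisible by $3$. That determinant is $25$.
\end{proof}

Finally, although (ii) fails whenever the covering radius is at least $1$, the weaker statement (i) may still hold. It does so for the theta group \cite{SW} and for the non-Euclidean imaginary quadratic rings \cite{Rol}. We have not classified the lattices of this kind.

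\end{document}
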